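\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\title{Additive codes of alternating forms must satisfy Cooperstein's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
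\maketitle

\begin{abstract}
We show that the largest additive code of $n\times n$ alternating matrices over $\Fq$ with even minimum rank distance $d$ has exactly $q^{n(n-d+1)/2}$ elements. For odd $n$ this is a theorem of Delsarte and Goethals. For even $n$ it is a conjecture of Cooperstein, which to our knowledge was known only for $d\in\{2,4,n-2,n\}$. The proof describes the forms of small rank by means of their radicals, and turns this description into a bound on the degree of a polynomial. We deduce that no optimal additive code can be enlarged, even to a non-additive code, and we find the best linear codes between the first and second order Reed--Muller codes. The method also gives the largest additive subgroups of $\bigwedge^k\Fq^n$ without nonzero decomposable elements.
\end{abstract}

\section{Introduction}

The subject of this paper is the size of additive rank-distance codes of alternating forms. Delsarte and Goethals \cite{DG} proved a Singleton-type bound for codes of $n\times n$ alternating matrices, and attained it with linear codes when $n$ is odd. When $n$ is even the situation is different. The bound is still attained in characteristic two, by the sets of forms underlying the Kerdock and Delsarte--Goethals codes, but these sets are not additive, and the known additive codes are smaller. Cooperstein \cite{Cooperstein} conjectured that the known constructions cannot be improved; see also \cite{Schmidt}. We prove this conjecture.

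\begin{maintheorem}
Let $q$ be a prime power and let $d$ be even, with $2\leq d\leq n$. If $\C$ is an additively closed set of $n\times n$ alternating matrices over $\Fq$ such that $\rank(B)\geq d$ for all $0\ne B\in\C$, then
\[
|\C|\leq q^{n(n-d+1)/2}.
\]
This bound is attained for all $q$, $n$ and $d$.
\end{maintheorem}

Thus for additive codes one formula serves for both parities of $n$. When $n$ and $q$ are even, the best non-additive codes are larger than the best additive codes by a factor of exactly $q^{d/2-1}$.

Our use of radicals resembles an idea used by Sheekey \cite{Sheekey} to study binary maximum rank distance (MRD) codes. There the codewords of smallest rank are grouped according to their kernels, so that they form a union of subspaces, and this linear structure is then played against the size of the code. In \cite{Sheekey} the subspaces form a nearly complete partial spread, to which an extension theorem of Bruen applies. Similar subspaces of alternating forms appear in our proof, which rests on the argument of Chevalley and Warning \cite{Chevalley,Warning}.

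Sections \ref{sec:construct} and \ref{sec:known} review the earlier work, and Section \ref{sec:structure} contains the proof. Some consequences are drawn in Section \ref{sec:cons}, and higher exterior powers are treated in Section \ref{sec:ext}. We end with some questions.

\subsection{Alternating forms and rank-distance codes}

Throughout, $q=p^t$ with $p$ prime, and $V$ is an $n$-dimensional vector space over $\Fq$ with basis $e_1,\ldots,e_n$. A bilinear form $B$ on $V$ is {\it alternating} if $B(x,x)=0$ for all $x\in V$. We write $\Alt_n(\Fq)$ for the space of these forms, and identify $B$ with the matrix having entries $B_{ij}=B(e_i,e_j)$. The entries with $i<j$ may be chosen freely, and they determine $B$. The {\it radical} of $B$ is
\[
\rad(B)=\{x\in V: B(x,y)=0 \text{ for all } y\in V\},
\]
and $\rank(B)=n-\dim\rad(B)$. The rank of an alternating form is even, so {\it we always assume that $d$ is even and $2\leq d\leq n$}.

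\begin{definition}
A set $\C\subset\Alt_n(\Fq)$ is a {\it $d$-code} if $\rank(A-B)\geq d$ for all distinct $A,B\in\C$. It is {\it additive} if it is a subgroup of $(\Alt_n(\Fq),+)$, and {\it linear} if it is an $\Fq$-subspace. The {\it covering radius} of $\C$ is the least integer $\rho$ such that for every $A\in\Alt_n(\Fq)$ there exists $B\in\C$ with $\rank(A-B)\leq\rho$.
\end{definition}

The additive codes are exactly the $\Fp$-subspaces of $\Alt_n(\Fq)$. We abbreviate the exponent in the Main Theorem, which is always an integer, to
\[
\kappa=\frac{n(n-d+1)}{2}.
\]

\subsection{Polynomial functions}

Let $E$ be a vector space over $\Fp$ with coordinates $x_1,\ldots,x_D$. Every function $f:E\to\Fp$ is represented by a unique {\it reduced} polynomial, that is, one of degree at most $p-1$ in each variable. By the {\it monomials} and the {\it degree} of $f$ we mean those of this polynomial, with $\deg(0)=-\infty$. The following facts are standard; part (3) is the basis of the Chevalley--Warning theorem.

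\begin{lemma}\label{lem:poly}
Let $f:E\to\Fp$ be a function, where $\dim_{\Fp}E=D$.
\begin{itemize}
\item[(1)] The restriction of $f$ to an affine subspace has degree at most $\deg f$.
\item[(2)] The indicator function of an affine subspace of codimension $c$ has degree at most $(p-1)c$.
\item[(3)] If $\deg f<(p-1)D$, then $\sum_{x\in E}f(x)=0$.
\item[(4)] If $\deg f\leq m$ and $a\in E$, then $x\mapsto f(a+x)-f(x)$ has degree less than $m$.
\item[(5)] Split the coordinates into two sets, $x=(y,z)$. If $y\mapsto f(y,z_0)$ has degree at most $m$ for every value $z_0$ of $z$, then every monomial of $f$ has degree at most $m$ in the variables $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Neither an affine substitution nor the replacement of $x_i^p$ by $x_i$ raises the degree, which gives (1). The subspace with equations $\ell_1=\cdots=\ell_c=0$ has indicator function $\prod_i(1-\ell_i^{p-1})$, which gives (2). In (3), every monomial has an exponent $a$ with $0\leq a<p-1$, and $\sum_{x\in\Fp}x^a=0$ for such $a$. In (4), the terms of degree $m$ cancel.

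For (5), write $f=\sum_\alpha f_\alpha(z)y^\alpha$ in reduced form. If $y^\alpha$ has degree greater than $m$, then $f_\alpha(z_0)=0$ for every $z_0$. Since $f_\alpha$ is reduced, it is the zero polynomial.
\end{proof}

\subsection{Reed--Muller codes}\label{sec:rm}

Much of the interest in alternating forms comes from binary codes in the Hamming metric; we refer to \cite[Chapter 15]{MS}. The Reed--Muller code $\RM(r,n)$ consists of the functions $\FF_2^n\to\FF_2$ of degree at most $r$. The map sending $f$ to the form
\[
(x,y)\mapsto f(x+y)+f(x)+f(y)+f(0)
\]
induces an isomorphism from $\RM(2,n)/\RM(1,n)$ to $\Alt_n(\FF_2)$. The coset corresponding to a form of rank $2\delta>0$ has minimum weight $2^{n-1}-2^{n-1-\delta}$. Hence a $2\delta$-code of forms gives a union of cosets of $\RM(1,n)$ with minimum Hamming distance at least $2^{n-1}-2^{n-1-\delta}$. This binary code is linear precisely when the code of forms is additive.

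\section{Known Constructions}
\label{sec:construct}

The following linear codes are well known; see \cite{DG}, \cite{Cooperstein}, and for $q=2$ also \cite[Chapter 15]{MS}. They show that the bound in the Main Theorem is attained, and we include the short verification. Take $V=\Fqn$, and let $\Tr$ be the trace from $\Fqn$ to $\Fq$.

\begin{proposition}\label{prop:construct}
Let $\C_d$ be the set of forms
\[
B(x,y)=\sum_{d/2\leq i<n/2}\Tr\left(a_i(xy^{q^i}-x^{q^i}y)\right)+\Tr\left(bxy^{q^{n/2}}\right),
\]
where $a_i\in\Fqn$. The last term is present only when $n$ is even, and then $b\in\Fqn$ satisfies $b^{q^{n/2}}=-b$. Then $\C_d$ is a linear $d$-code in $\Alt_n(\Fq)$ of size $q^\kappa$.
\end{proposition}

\begin{proof}
The terms of the sum are clearly alternating. So is the last term, because $bx^{1+q^{n/2}}$ has trace zero over $\FF_{q^{n/2}}$. We have $B(x,y)=\Tr(xL(y))$, where
\[
L(y)=\sum_{d/2\leq i<n/2}\left(a_iy^{q^i}-a_i^{q^{n-i}}y^{q^{n-i}}\right)+by^{q^{n/2}},
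\]
and so $\rad(B)=\ker L$. If the parameters are not all zero, then $L$ is a nonzero polynomial in $y^{q^{d/2}}$ of degree at most $q^{n-d}$. Hence $\dim\rad(B)\leq n-d$, and $\rank(B)\geq d$.

The space of parameters has dimension $n(n-d+1)/2$ over $\Fq$ if $n$ is odd, and $n(n-d)/2+n/2$ if $n$ is even. Both numbers equal $\kappa$.
\end{proof}

The table compares these codes with the classical non-additive ones. The latter are the Kerdock sets \cite{Kerdock} when $q=2$ and $d=n$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$&$q$&$\log_q|\C|$&Additive&Reference\\
\hline
odd&any&$n(n-d+1)/2$&yes&\cite{DG}\\
even&any&$n(n-d+1)/2$&yes&\cite{Cooperstein}\\
even&even&$(n-1)(n-d+2)/2$&no, if $d>2$&\cite{DG}\\
\hline
\end{tabular}
\end{center}

\section{Known Bounds}
\label{sec:known}

\subsection{Arbitrary codes}

The general bound comes from the association scheme of alternating forms.

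\begin{theorem}[Delsarte--Goethals \cite{DG}]\label{thm:dg}
A $d$-code $\C\subset\Alt_n(\Fq)$ satisfies
\[
|\C|\leq\begin{cases}q^{n(n-d+1)/2}&\text{if $n$ is odd,}\\ q^{(n-1)(n-d+2)/2}&\text{if $n$ is even.}\end{cases}
\]
The bound is attained if $n$ is odd or $q$ is even.
\end{theorem}

For even $n$ the exponent is $\kappa+d/2-1$. As the bound is sharp when $q$ is even, an argument which closes the gap to Proposition \ref{prop:construct} for all $q$ has to use additivity.

\subsection{Additive codes}

\begin{conjecture}[Cooperstein]
If $n$ is even, then an additive $d$-code in $\Alt_n(\Fq)$ has at most $q^{n(n-d+1)/2}$ elements.
\end{conjecture}

The conjecture can be posed for linear codes or for additive codes. We have stated the additive version, which is the stronger one. The following are the cases we know to have been settled earlier, at least for linear codes.

\begin{center}
\begin{tabular}{|c|c|c|}
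\hline
$d$&$\kappa$&Reference\\
\hline
$2$&$n(n-1)/2$&trivial\\
$4$&$n(n-3)/2$&\cite{Heineken}\\
$n-2$&$3n/2$&\cite{Cooperstein}\\
$n$&$n/2$&\cite{Nyberg}\\
\hline
\end{tabular}
\end{center}

This leaves the range $6\leq d\leq n-4$, beginning with $(n,d)=(10,6)$. For linear codes with $d=n$ there is a familiar one-line argument: the Pfaffian has degree $n/2$, so by Chevalley's theorem it has a nontrivial zero on every subspace of dimension greater than $n/2$. Our proof extends this argument to all $d$, and does not rely on any of the results in this section.

\section{Structure of the set of forms of small rank}
\label{sec:structure}

In an additive MRD code, the elements of minimum rank are partitioned by the subspaces consisting of those codewords whose kernel contains a given subspace $U$. This fact, for which see also \cite{DGMS}, is what drives the proof in \cite{Sheekey}. Similarly, for $U\leq V$ we put
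\[
\A_U=\{B\in\Alt_n(\Fq):U\leq\rad(B)\},
\]
and we study the set which a $d$-code must avoid, namely
\[
\R=\{B\in\Alt_n(\Fq):\rank(B)\leq d-2\}.
\]
This set is the union of the subspaces $\A_U$ with $\dim U=n-d+2$, and these overlap heavily. The picture becomes simple once we fix the restriction of the form to a hyperplane, because then a single radical accounts for everything.

For a hyperplane $H$ of $V$ and an alternating form $A$ on $H$, let
\[
\mathcal E(A)=\{B\in\Alt_n(\Fq):B|_H=A\}.
\]
This is an affine subspace of dimension $n-1$ over $\Fq$.

\begin{lemma}\label{lem:key}
Let $A$ be an alternating form on a hyperplane $H$ of $V$, and let $U=\rad(A)\leq H$.
\begin{itemize}
\item[(1)] If $\rank(A)\geq d$, then $\mathcal E(A)\cap\R=\emptyset$.
\item[(2)] If $\rank(A)\leq d-4$, then $\mathcal E(A)\subset\R$.
\item[(3)] If $\rank(A)=d-2$, then $\mathcal E(A)\cap\R=\mathcal E(A)\cap\A_U$. This is an affine subspace of $\mathcal E(A)$ of codimension $n-d+1$ over $\Fq$.
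\end{itemize}
\end{lemma}

\begin{proof}
Fix $w\in V\setminus H$. A form $B\in\mathcal E(A)$ is determined by the linear functional $f:x\mapsto B(w,x)$ on $H$, and every functional occurs. Note that $B\in\A_U$ if and only if $f|_U=0$.

Write $H=W\oplus U$. The form $A$ is nondegenerate on $W$, and $\dim W=\rank(A)$. Hence $V=W\oplus W^\perp$, where $\perp$ is taken with respect to $B$. Let $w'\in w+W$ be the component of $w$ in $W^\perp$. Since $U\leq W^\perp$ and $\dim W^\perp=\dim U+1$, we have $W^\perp=U\oplus\langle w'\rangle$.

Now $B$ vanishes on $U\times U$, and $B(w',u)=f(u)$ for $u\in U$. So the restriction of $B$ to $W^\perp$ has rank $0$ if $f|_U=0$, and rank $2$ otherwise. Therefore
\[
\rank(B)=\begin{cases}\rank(A)&\text{if }B\in\A_U,\\ \rank(A)+2&\text{otherwise.}\end{cases}
\]
This gives (1), (2) and the equality in (3). In case (3) we have $\dim U=(n-1)-(d-2)=n-d+1$, and the condition $f|_U=0$ consists of this many independent linear equations.
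\end{proof}

Since $\rank(A)$ and $d$ are both even, the three cases of the lemma are exhaustive.

\subsection{Main result: the degree of the set $\R$}
\label{sec:main}

We now regard $\Alt_n(\Fq)$ as a vector space over $\Fp$. Fix a basis of $\Fq$ over $\Fp$, so that each entry $B_{ij}$ with $i<j$ provides $t$ coordinates. Let $\chi:\Alt_n(\Fq)\to\Fp$ be the indicator function of $\R$.

\begin{theorem}\label{thm:degree}
The function $\chi$ has degree at most $(p-1)t\kappa$.
\end{theorem}

\begin{proof}
Let $\mu$ be a monomial of $\chi$. For $i<j$, let $m_{ij}=m_{ji}$ be the degree of $\mu$ in the $t$ coordinates of $B_{ij}$, so that $\deg\mu=\sum_{i<j}m_{ij}$.

Fix an index $i$, and let $H$ be the hyperplane spanned by the vectors $e_j$ with $j\neq i$. Assigning values to all entries outside row $i$ and column $i$ is the same as prescribing the restriction $A$ of the form to $H$. The remaining coordinates are then affine coordinates on $\mathcal E(A)$.

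By Lemma \ref{lem:key}, the restriction of $\chi$ to $\mathcal E(A)$ is either constant, or the indicator function of an affine subspace of codimension $t(n-d+1)$ over $\Fp$. By Lemma \ref{lem:poly}(2) it has degree at most $(p-1)t(n-d+1)$. This holds for every $A$, so Lemma \ref{lem:poly}(5) gives
\[
\sum_{j\neq i}m_{ij}\leq(p-1)t(n-d+1).
\]
Add these inequalities for $i=1,\ldots,n$. Each pair $\{i,j\}$ is counted twice, and hence
\[
2\deg\mu\leq(p-1)t\,n(n-d+1)=2(p-1)t\kappa.\qedhere
\]
\end{proof}

This allows us to count, modulo $p$, the forms of small rank in any sufficiently large subgroup and in each of its cosets.

\begin{theorem}\label{thm:count}
Let $\C$ be any additive subgroup of $\Alt_n(\Fq)$, and let $A\in\Alt_n(\Fq)$.
\begin{itemize}
\item[(1)] If $|\C|>q^\kappa$, then $|(A+\C)\cap\R|\equiv0\pmod p$.
\item[(2)] If $|\C|=q^\kappa$, then $|(A+\C)\cap\R|\equiv|\C\cap\R|\pmod p$.
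\end{itemize}
\end{theorem}

\begin{proof}
Let $D=\dim_{\Fp}\C$. The residue of $|(A+\C)\cap\R|$ modulo $p$ is $\sum_{X\in\C}\chi(A+X)$.

In case (1) we have $D>t\kappa$. By Theorem \ref{thm:degree} and Lemma \ref{lem:poly}(1), the function $X\mapsto\chi(A+X)$ on $\C$ has degree at most $(p-1)t\kappa<(p-1)D$. Its sum is zero by Lemma \ref{lem:poly}(3).

In case (2) we have $D=t\kappa$. By Theorem \ref{thm:degree} and parts (4) and (1) of Lemma \ref{lem:poly}, the function $X\mapsto\chi(A+X)-\chi(X)$ on $\C$ has degree less than $(p-1)D$. Again its sum is zero.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\C$ is an additive $d$-code, then $\C\cap\R=\{0\}$. This set has one element, so Theorem \ref{thm:count}(1) with $A=0$ shows that $|\C|\leq q^\kappa$. Equality holds for the code in Proposition \ref{prop:construct}.
\end{proof}

The parity of $n$ played no part, so we have also recovered the additive case of Theorem \ref{thm:dg} for odd $n$.

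\section{Consequences}
\label{sec:cons}

We call an additive $d$-code {\it optimal} if it has $q^\kappa$ elements.

\subsection{Covering radius}

When $n$ and $q$ are even and $d>2$, there are $d$-codes larger than any additive one. It is natural to try to obtain such codes by adding forms to an optimal additive code. This never succeeds.

\begin{theorem}\label{thm:cover}
Let $\C$ be an optimal additive $d$-code in $\Alt_n(\Fq)$. For every $A\in\Alt_n(\Fq)$, the number of $B\in\C$ with $\rank(A-B)\leq d-2$ is congruent to $1$ modulo $p$. Consequently $\C$ has covering radius at most $d-2$, and it is not properly contained in any $d$-code, additive or not.
\end{theorem}

\begin{proof}
The number in question is $|(A+\C)\cap\R|$, and $|\C\cap\R|=1$. So the congruence is Theorem \ref{thm:count}(2). In particular the number is never zero, and the other statements follow.
\end{proof}

\begin{corollary}
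The code $\C_d$ of Proposition \ref{prop:construct} has covering radius exactly $d-2$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:cover} gives the upper bound, and there is nothing more to prove if $d=2$. If $d\geq4$, then $\C_d$ is a proper subset of $\C_{d-2}$. Any form in $\C_{d-2}\setminus\C_d$ is at distance at least $d-2$ from every element of $\C_d$.
\end{proof}

\subsection{The case $q=2$}

By the correspondence in Section \ref{sec:rm}, the Main Theorem has the following form in the Hamming metric.

\begin{corollary}
Let $1\leq\delta\leq n/2$. The largest dimension of a binary linear code $\D$ with $\RM(1,n)\subset\D\subset\RM(2,n)$ and minimum distance at least $2^{n-1}-2^{n-1-\delta}$ is
\[
1+n+\frac{n(n-2\delta+1)}{2}.
\]
\end{corollary}

\begin{proof}
The nonzero words of $\RM(1,n)$ have weight at least $2^{n-1}$. Hence $\D$ has the required minimum distance if and only if $\D/\RM(1,n)$ is an additive $2\delta$-code in $\Alt_n(\FF_2)$. Since $\RM(1,n)$ has dimension $n+1$, the result follows from the Main Theorem.
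\end{proof}

For even $n$, the Delsarte--Goethals code with this minimum distance therefore has exactly $2^{\delta-1}$ times as many words as the best linear code between $\RM(1,n)$ and $\RM(2,n)$.

\section{Higher Exterior Powers}
\label{sec:ext}

An element of $\bigwedge^kV$ is {\it decomposable} if it equals $w_1\wedge\cdots\wedge w_k$ for some $w_i\in V$; in particular $0$ is decomposable. For $k=2$ the decomposable elements correspond to the alternating matrices of rank at most two. Thus the next result extends the case $d=4$ of the Main Theorem in another direction.

\begin{theorem}\label{thm:ext}
Let $1\leq k\leq n-1$. The largest additive subgroup of $\bigwedge^kV$ containing no nonzero decomposable element has size $q^{\binom nk-n}$.
\end{theorem}

\begin{proof}
For the construction, take $V=\Fqn$. The Moore determinant
\[
w_1\wedge\cdots\wedge w_k\mapsto\det\left(w_j^{q^{i-1}}\right)_{1\leq i,j\leq k}
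\]
defines an $\Fq$-linear map from $\bigwedge^kV$ to $\Fqn$, and it is nonzero when the $w_j$ are linearly independent over $\Fq$. Its kernel has codimension at most $n$ and contains no nonzero decomposable element.

For the upper bound, let $\chi_{n,k}:\bigwedge^kV\to\Fp$ be the indicator function of the decomposable elements. We use coordinates over $\Fp$ as before, with $t$ of them for each $k$-subset of $\{1,\ldots,n\}$. By parts (1) and (3) of Lemma \ref{lem:poly}, it suffices to show that
\begin{equation}\label{eq:ext}
\deg\chi_{n,k}\leq(p-1)t\left(\binom nk-n\right).
\end{equation}
We use induction on $k$. For $k=1$ the function is constant, and \eqref{eq:ext} holds.

Let $k\geq2$. Fix $i$, and let $H$ be spanned by the vectors $e_j$ with $j\ne i$. Every element of $\bigwedge^kV$ can be written uniquely as
\[
\omega=e_i\wedge\nu+\omega',\qquad \nu\in\textstyle\bigwedge^{k-1}H,\quad\omega'\in\bigwedge^kH.
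\]
We fix $\omega'$ and regard $\chi_{n,k}$ as a function of $\nu$. Note that $\omega'$ is the image of $\omega$ under the projection of $V$ onto $H$ along $e_i$. There are three cases.
\begin{itemize}
\item If $\omega'$ is not decomposable, then neither is $\omega$, and the function is zero.
\item Suppose that $\omega'=u_1\wedge\cdots\wedge u_k\neq0$, and let $W=\langle u_1,\ldots,u_k\rangle$. The decomposable elements projecting to $\omega'$ are $(u_1+c_1e_i)\wedge\cdots\wedge(u_k+c_ke_i)$ with $c_j\in\Fq$. Hence the function is the indicator of $\bigwedge^{k-1}W$, a subspace of dimension $k$.
\item If $\omega'=0$, then $\omega$ is decomposable if and only if $\nu$ is, and the function is $\chi_{n-1,k-1}$.
\end{itemize}
In each case the degree is at most $(p-1)t\left(\binom{n-1}{k-1}-k\right)$. In the second case this follows from Lemma \ref{lem:poly}(2), and in the third from the induction hypothesis together with $n-1\geq k$.

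By Lemma \ref{lem:poly}(5), the same bound holds for the degree of any monomial $\mu$ of $\chi_{n,k}$ in the coordinates belonging to the $k$-subsets which contain $i$. Summing over $i$ counts each subset $k$ times, so
\[
k\deg\mu\leq(p-1)t\,n\left(\binom{n-1}{k-1}-k\right)=(p-1)t\,k\left(\binom nk-n\right).
\]
This proves \eqref{eq:ext}.
\end{proof}

\section{Summary and Open Problems}
\label{sec:summary}

The maximum size of an additive $d$-code in $\Alt_n(\Fq)$ is now known for all parameters. The table shows the first cases in the range $6\leq d\leq n-4$ with $n$ even. Its entries are logarithms to the base $q$.

\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
$n$&$d$&Bound of Theorem \ref{thm:dg}&Exact additive maximum\\
\hline
10&6&27&25\\
\hline
12&6&44&42\\
12&8&33&30\\
\hline
14&6&65&63\\
14&8&52&49\\
14&10&39&35\\
\hline
\end{tabular}
\end{center}

Our method says little about the internal structure of optimal codes, and it gives no upper bound for non-additive codes. We leave the following questions.
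\begin{itemize}
\item
Is the covering radius of every optimal additive $d$-code equal to $d-2$?
\item
For which parameters must an optimal additive $d$-code contain an optimal additive $(d+2)$-code? For binary MRD codes of minimum distance $n-1$, the corresponding statement is the main theorem of \cite{Sheekey}.
\item
For even $n$ and $4\leq d\leq n-2$, how many rank distributions can an optimal additive $d$-code have?
\item
For odd $q$ and even $n$, how large can a non-additive $d$-code be?
\end{itemize}

\end{document}
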